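\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\comp}{comp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Approximation in law without time regularity]
{Almost optimal approximation in law of SDEs with coefficients that are only measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stochastic differential equations (SDEs) under It\^o's classical conditions: the coefficients are Lipschitz in space and only measurable in time, and the noise may be degenerate. Finitely many values of the diffusion coefficient then do not suffice for pathwise approximation. We show that they do suffice for approximation in law. The Euler scheme that evaluates both coefficients at random times has error $O(n^{-1/2}\log^3 n)$ in the Wasserstein distance on path space, even conditionally on the evaluation points. A multilevel algorithm computes expectations of Lipschitz functionals to accuracy $\varepsilon$ from $O(\varepsilon^{-2}\log^9(1/\varepsilon))$ evaluations. Lower bounds show that both results are optimal up to logarithms. They also cover equations driven by countably many Wiener processes, of which the scheme uses one per step.
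\newline\newline
\textbf{Key words:} time-irregular diffusion coefficient, randomized Euler algorithm, Wasserstein distance, multilevel Monte Carlo, lower error bounds, complexity
\newline\newline
\textbf{MSC 2020:} 65C30, 65C05, 60H35, 68Q25
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the approximation in law of the solution to
\begin{equation}\label{sde}
\left\{\begin{array}{l}
\displaystyle \rd X(t)=\int_Z a(t,z,X(t))\,\nu(\mathrm{d}z)\rd t+\int_Z b(t,z,X(t))\,W(\mathrm{d}t,\mathrm{d}z),\quad t\in[0,1],\\[2mm]
X(0)=x_0\in\R^d,
\end{array}\right.
\end{equation}
where $(Z,\nu)$ is a probability space and $W$ is an $\R^m$-valued white noise with intensity $\mathrm{d}t\,\nu(\mathrm{d}z)$. In the main case $Z$ is a single point and \eqref{sde} is the It\^o equation $\mathrm{d}X=a(t,X)\rd t+b(t,X)\rd W$. The parameter $z$ lets us treat countably many Wiener processes, and diffusion matrices given as averages, by the same proof. We assume that $a$ and $b$ are Lipschitz in the state. In $(t,z)$ they are only measurable.

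A drift that is measurable in time can be handled by evaluating it at random times. This goes back to work on ordinary differential equations \cite{Stengle,JN,KW17}. It has been developed for strong approximation of SDEs in \cite{PM,KW19,PSS,BW}, and for weak approximation in \cite{BJ,JM}. In all these results on SDEs the diffusion coefficient is constant or H\"older continuous in time. For strong approximation some such assumption is needed: with H\"older exponent $\varrho$ the error is at least of order $n^{-\varrho}$ \cite{PM}. The rates for It\^o integrals of Sobolev functions \cite{EK,Hein19} also depend on the smoothness. The complexity bound for the multilevel Euler method \cite{Giles} is derived from a strong rate, so it is lost when $b$ has no regularity in time.

The situation is similar for the variable $z$. In \cite{PS} a drift of integral form is subsampled, but the diffusion coefficient is evaluated exactly. Countably many Wiener processes are truncated in \cite{PSS,Sob}, at a cost that depends on the decay of the neglected terms. A scheme that uses one random noise direction per step has weak order one if the coefficients and the test function have four derivatives \cite{AKSY}.

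This leaves open what it costs to sample from the law of $X$, or to integrate a Lipschitz functional against it, under It\^o's conditions alone. We know of no convergence rate for either problem. Our results determine the optimal rates up to logarithms:
\begin{itemize}
\item the Euler scheme with random evaluation points in both coefficients has error at most $Cd^{3/2}n^{-1/2}\log^3n$ in the quadratic Wasserstein distance on path space, with no ellipticity assumption (Theorem \ref{thm:main});
\item a multilevel algorithm integrates Lipschitz path functionals to accuracy $\varepsilon$ from $Cd^3\varepsilon^{-2}\log^9(d/\varepsilon)$ evaluations (Theorem \ref{thm:mlmc});
\item every algorithm needs at least $cd\varepsilon^{-2}$ evaluations for sampling and $c\varepsilon^{-2}$ for integration (Theorem \ref{thm:comp}).
\end{itemize}

The proof compares a scheme with $2n$ evaluation points to one that keeps a random half of them. We connect the two by a sequence of reweighted schemes, one for each dyadic time scale, and couple neighbouring schemes by rotating their Gaussian increments. Dyadic couplings originate in \cite{KMT}. Couplings of numerical schemes in Wasserstein distance appear in \cite{AJK,Davie}, and multilevel methods for weak schemes in \cite{BN}. We also use four ideas from other areas: outlier removal \cite{DV}, calibration of weights \cite{DS}, the offset Rademacher argument \cite{LRS}, and interpolation along Gaussian rotations \cite{Pisier}. The versions that we need are proved below.

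Section \ref{sec:prelim} fixes the setting. Section \ref{sec:alg} defines the scheme and bounds its error. Section \ref{sec:lower} contains the multilevel algorithm, the lower bounds and the resulting complexity. Section \ref{sec:ex} treats countably many Wiener processes and implementation, and Section \ref{sec:concl} lists what remains open. The auxiliary results are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean and Frobenius norms, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\#S$ for the cardinality of $S$. The space $C([0,1];\R^d)$ carries the supremum norm $|\cdot|_\infty$, and $\cW_2$ is the associated quadratic Wasserstein distance. Values of a scheme on an equidistant grid are identified with their piecewise linear interpolant.

Let $L\ge1$ and let $(Z,\nu)$ be a standard Borel probability space. The class $\cC(L)$ consists of all triples $(a,b,x_0)$ such that
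\begin{itemize}
\item[(A1)] $a:[0,1]\times Z\times\R^d\to\R^d$ and $b:[0,1]\times Z\times\R^d\to\R^{d\times m}$ are Borel measurable,
\item[(A2)] $|x_0|\le L$ and $|f(t,z,0)|\le L$ for $f\in\{a,b\}$ and all $t,z$,
\item[(A3)] $|f(t,z,x)-f(t,z,y)|\le L|x-y|$ for $f\in\{a,b\}$ and all $t,z,x,y$.
\end{itemize}
Equation \eqref{sde} is driven by a cylindrical Wiener process on $L^2(\nu;\R^m)$ and has Lipschitz Hilbert--Schmidt coefficients. Hence it has a unique strong solution \cite[Chapter 7]{DPZ}. We denote its law on $C([0,1];\R^d)$ by $\mu$.

The letters $C,c$ stand for positive constants that may change from line to line. They depend on $L$ only, and in particular not on $d$, $m$ or $(Z,\nu)$.

The following estimates are standard. Their proofs are recalled in the Appendix.

\begin{lemma}\label{lem:std}
\begin{itemize}
\item[(i)] Let $(\cH_k)$ be a filtration, and let $g_k$ be standard Gaussian vectors that are $\cH_{k+1}$-measurable and independent of $\cH_k$. Suppose that an adapted sequence in a Euclidean space satisfies
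\[
V_{k+1}=V_k+h\alpha_k+\sqrt h\,\beta_kg_k,\qquad |\alpha_k|+|\beta_k|\le C_0|V_k|+f_k,\qquad s\le k<t,
\]
with adapted $\alpha_k,\beta_k$ and $\tau=(t-s)h\le1$. Then for $2\le p\le8$
\[
\Bigl\|\max_{s\le k\le t}|V_k-V_s|\Bigr\|_p\le C_1\Bigl(\sqrt\tau\,\|V_s\|_p+\Bigl(h\sum_{k=s}^{t-1}\|f_k\|_p^2\Bigr)^{1/2}\Bigr),
\]
where $C_1$ depends only on $C_0$.
\item[(ii)] For $1\le i\le q$ let $\Gamma_i$ be, conditionally on some $\sigma$-field $\cH_i$, a centred Gaussian vector with $\E(|\Gamma_i|^2\,|\,\cH_i)\le v_i^2$. Then $\|\max_i|\Gamma_i|\|_2\le C\sqrt{\ln(2q)}\,\|\max_iv_i\|_4$.
\end{itemize}
\end{lemma}

Consider an Euler recursion started at $x_0$ whose coefficients are adapted and satisfy (A2), (A3) with a constant $C$. By Lemma \ref{lem:std}(i),
\begin{equation}\label{moments}
\Bigl\|\max_k|X_k|\Bigr\|_8\le C,\qquad \Bigl\|\max_{s\le k\le t}|X_k-X_s|\Bigr\|_4\le C\sqrt{(t-s)h}.
\end{equation}
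If the spatial argument of deterministic coefficients is \emph{frozen} at the points of a subgrid of mesh $\tau$, the solution changes by at most $C\sqrt\tau$ in the norm $\|\max_k|\cdot|\|_2$. To see this, apply Lemma \ref{lem:std}(i) to the difference, with $f_k$ a multiple of the increment of the frozen scheme since the last subgrid point. The same facts hold for \eqref{sde} in continuous time.

\section{Fully randomized Euler algorithm}\label{sec:alg}

Let $n=2^N$ with $N\ge1$, and let $h=1/n$. The \emph{nodes} $\omega_k=(\theta_k,z_k)$, $0\le k<n$, are independent, with $\theta_k$ uniform on $[kh,(k+1)h)$ and $z_k$ of law $\nu$, independent of $\theta_k$. Let $\xi_k$ be independent standard Gaussian vectors in $\R^m$, independent of $\omega=(\omega_k)$. The scheme $X^{RE}_n$ is given by
\begin{equation}\label{scheme}
X_{n,0}^{RE}=x_0,\qquad X^{RE}_{n,k+1}=X^{RE}_{n,k}+h\,a(\omega_k,X^{RE}_{n,k})+\sqrt h\,b(\omega_k,X^{RE}_{n,k})\,\xi_k .
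\end{equation}
Let $\mu_n^\omega$ be the conditional law of the path $X_n^{RE}$ given $\omega$.

\begin{theorem}\label{thm:main}
For all $(a,b,x_0)\in\cC(L)$ and $n=2^N\ge2$,
\[
\cW_2\bigl(\mathrm{Law}(X_n^{RE}),\mu\bigr)\le\bigl\|\cW_2(\mu^\omega_n,\mu)\bigr\|_2\le C\,d^{3/2}\,\frac{(\log_2n)^3}{\sqrt n}.
\]
\end{theorem}

The theorem follows from two propositions. The first gives convergence without a rate and is proved in the Appendix.

\begin{proposition}\label{prop:cons}
For each $(a,b,x_0)\in\cC(L)$ we have $\|\cW_2(\mu_n^\omega,\mu)\|_2\to0$ as $n=2^N\to\infty$.
\end{proposition}

The second describes the effect of discarding half of the nodes. Fix deterministic maps $a_i:\R^d\to\R^d$ and $b_i:\R^d\to\R^{d\times m}$, $0\le i<2n$, that satisfy (A2) and (A3). Let $\sigma_0,\dots,\sigma_{n-1}$ be independent symmetric signs. Put $i(k)=2k$ if $\sigma_k=1$ and $i(k)=2k+1$ otherwise. Starting from $Y_0=\widehat X_0=x_0$, define
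\begin{align*}
Y_{i+1}&=Y_i+\tfrac h2\,a_i(Y_i)+\sqrt{h/2}\;b_i(Y_i)\,\zeta_i, &&0\le i<2n,\\
\widehat X_{k+1}&=\widehat X_k+h\,a_{i(k)}(\widehat X_k)+\sqrt h\;b_{i(k)}(\widehat X_k)\,\xi_k, &&0\le k<n.
\end{align*}

\begin{proposition}\label{prop:half}
The vectors $\zeta=(\zeta_i)$ and $\xi=(\xi_k)$ can be constructed so that each of them is standard Gaussian and independent of $\sigma=(\sigma_k)$, and
\[
\bigl\||\widehat X-Y|_\infty\bigr\|_2\le Cd^{3/2}N^3\sqrt h .
\]
The pair $(\widehat X,Y)$ can be generated from at most $CnN$ evaluations of the maps $a_i,b_i$.
\end{proposition}

For $d>n$ any coupling will do, by \eqref{moments}. We therefore assume $d\le n$ until Proposition \ref{prop:half} is proved.

\subsection{Weighted schemes}
Put $M=2m+d$ and $\bar a_k=(a_{2k}+a_{2k+1})/2$. For $x\in\R^d$ and $u\in[-1,1]$ let
\begin{align*}
B_k(x)&=\Bigl[\tfrac1{\sqrt2}\,b_{2k}(x),\ \tfrac1{\sqrt2}\,b_{2k+1}(x),\ \tfrac{1+|x|}{\sqrt{dn}}\,I_d\Bigr]\in\R^{d\times M},\\
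\Lambda(u)&=\mathrm{diag}\bigl(\sqrt{1+u}\,I_m,\ \sqrt{1-u}\,I_m,\ I_d\bigr).
\end{align*}
The maps $B_k$ satisfy (A2) and (A3) with the constant $\sqrt{L^2+1}$. The operator norm of $\Lambda(u)-I$ is at most $|u|$. With $Q_k=B_kB_k^T$ and $D_k=(b_{2k}b_{2k}^T-b_{2k+1}b_{2k+1}^T)/2$ we have
\begin{equation}\label{affine}
B_k\Lambda(u)^2B_k^T=Q_k+uD_k .
\end{equation}
The last block of $B_k$ is a small perturbation. Its purpose is to ensure that
\begin{equation}\label{cond}
\frac{(1+|x|)^2}{dn}\,I_d\preceq Q_k(x)\preceq\kappa\,\frac{(1+|x|)^2}{dn}\,I_d,\qquad\kappa=(L^2+1)dn .
\end{equation}
We set $K=2d\ln(4\kappa)$, so that $K\le CdN$.

A \emph{block of level} $\ell\in\{0,\dots,N\}$ is a set $J=\{s,\dots,t-1\}$ with $s=j2^{N-\ell}$ and $t=(j+1)2^{N-\ell}\le n$. We call $s,t$ its endpoints and $\tau=(t-s)h=2^{-\ell}$ its length. A block of level $\ell<N$ is the parent of two children of level $\ell+1$. For $x\in\R^d$, $u\in[-1,1]^J$ and $g\in(\R^M)^J$ define $\Phi_k=\Phi_k(x,u,g)$, $s\le k\le t$, by
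\[
\Phi_s=x,\qquad\Phi_{k+1}=\Phi_k+h\,\bar a_k(\Phi_k)+\sqrt h\,B_k(\Phi_k)\Lambda(u_k)g_k .
\]
Up to errors of order $\sqrt h$, the weights $u=\sigma$ give $\widehat X$ and the weights $u=0$ give $Y$. We will pass from one to the other through weights of small Euclidean norm. Three finite-dimensional lemmas are needed, and they are proved in the Appendix.

\begin{lemma}\label{lem:part}
Let $Q_k$, $k\in J$, be symmetric $d\times d$ matrices with $\lambda I\preceq Q_k\preceq\kappa\lambda I$ for some $\lambda>0$. There is a partition $\cS$ of $J$ into at most $1+\log_2\#J$ sets such that, with $\Sigma_S=\sum_{k\in S}Q_k$ and $K=2d\ln(4\kappa)$,
\[
\tr(\Sigma_S^{-1}Q_k)\le K/\#S\qquad\text{for all }k\in S\in\cS .
\]
\end{lemma}

\begin{lemma}\label{lem:weights}
Let $\psi_1,\dots,\psi_q\in\R^p$, and let $\sigma$ be uniform on $\{-1,1\}^q$. Let $u$ be the vector of least Euclidean norm in $[-1,1]^q$ with $\sum_j(u_j-\sigma_j)\psi_j=0$. Then $\E\exp(|u|^2/4)\le(5q)^{p+1}$.
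\end{lemma}

\begin{lemma}\label{lem:rot}
Let $q>d$ and $F_0,F_1,F_2\in\R^{d\times q}$. Suppose that $\Sigma=F_0F_0^T$ is invertible and $F_1F_1^T=F_2F_2^T$. Then there is an antisymmetric $A\in\R^{q\times q}$ such that
\[
F_1e^A=F_2,\qquad|A|\le8\pi\bigl(|\Sigma^{-1/2}(F_1-F_0)|+|\Sigma^{-1/2}(F_2-F_0)|\bigr).
\]
\end{lemma}

Where these lemmas allow a choice, we fix a Borel one. In Lemma \ref{lem:rot}, for instance, we take the lexicographically first element of the compact set of admissible matrices.

The next lemma is the main local estimate. If two weight vectors give the same covariances at a reference point, a rotation of the noise removes the leading term of the error at the end of the block.

\begin{lemma}\label{lem:block}
Let $J$ be a block with endpoints $s,t$ and length $\tau$. Let $r\in\R^d$, and let $\cS$ be the partition of Lemma \ref{lem:part} for $(Q_k(r))_{k\in J}$. Suppose that $u,v\in[-1,1]^J$ satisfy
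\begin{equation}\label{match}
\sum_{k\in S}(u_k-v_k)D_k(r)=0\qquad\text{for all }S\in\cS,
\end{equation}
and put $U=|u|+|v|$. There is an orthogonal map $O$ of $(\R^M)^J$, depending only on $u$, $v$ and $(B_k(r))_{k\in J}$, with the following property. For every $x\in\R^d$ and a standard Gaussian $g$,
\[
\Phi_k(x,u,Og)-\Phi_k(x,v,g)=\Gamma_k+R_k,\qquad s\le k\le t,
\]
where $\Gamma_k$ is linear in $g$, $\Gamma_t=0$, and, with $\gamma=\sqrt\tau\,(1+|x|)+|x-r|$,
\begin{align}
\|\Gamma_k\|_2&\le C\sqrt{hK}\,U(1+|r|),\label{b1}\\
\Bigl\|\max_k|R_k|\Bigr\|_2&\le C\sqrt{hKN}\,U\gamma,\label{b2}\\
|\E R_t|&\le C\tau\sqrt h\,U(1+|x|).\label{b3}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: the rotation.} For $S\in\cS$ let $F_S^u\in\R^{d\times M\#S}$ consist of the matrices $B_k(r)\Lambda(u_k)$, $k\in S$, placed side by side. By \eqref{affine} and \eqref{match}, $F^u_S(F^u_S)^T=F_S^v(F_S^v)^T$. Also $F_S^0(F_S^0)^T=\Sigma_S$, and
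\[
|\Sigma_S^{-1/2}(F^u_S-F^0_S)|^2\le\sum_{k\in S}u_k^2\tr(\Sigma_S^{-1}Q_k(r))\le K|u_S|^2/\#S ,
\]
where $u_S$ is the restriction of $u$ to $S$. The same holds for $v$. Put $U_S=|u_S|+|v_S|$, so that $\sum_SU_S^2\le U^2$. Lemma \ref{lem:rot} gives antisymmetric matrices $A_S$ with
\begin{equation}\label{AS}
F_S^ue^{A_S}=F^v_S,\qquad|A_S|\le C\sqrt{K/\#S}\;U_S .
\end{equation}
Let $A$ be their direct sum and let $O=e^A$. Denote by $A_{(i)}$ the $M$ rows of $A$ that belong to the index $i\in J$. Since $\#\cS\le N+1$, two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{rows}
\sum_{i\in J}|A_{(i)}|\le\sum_S\sqrt{\#S}\,|A_S|\le C\sqrt{KN}\,U .
\end{equation}

\emph{Step 2: the linear part.} Define
\[
\Gamma_k=\sqrt h\sum_{i=s}^{k-1}B_i(r)\bigl(\Lambda(u_i)(Og)_i-\Lambda(v_i)g_i\bigr).
\]
The identity in \eqref{AS} shows that $\Gamma_t=0$. Write the bracket as $\Lambda(u_i)((O-I)g)_i+(\Lambda(u_i)-\Lambda(v_i))g_i$. The operator norm of $e^{A_S}-I$ is at most $|A_S|$, and $|F^u_S|^2\le C\#S\,(1+|r|)^2$. Hence
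\[
\|\Gamma_k\|_2^2\le2h\sum_S|F^u_S|^2|A_S|^2+Ch(1+|r|)^2U^2\le ChK(1+|r|)^2U^2,
\]
which is \eqref{b1}. The remainder is $R_k=\Psi_k(u,Og)-\Psi_k(v,g)$, where
\[
\Psi_k(u,g)=\Phi_k(x,u,g)-x-\sqrt h\sum_{i=s}^{k-1}B_i(r)\Lambda(u_i)g_i .
\]
We estimate separately the effect of changing the weights and of rotating the noise.

\emph{Step 3: changing the weights.} Write $\Phi^u_k=\Phi_k(x,u,g)$. Lemma \ref{lem:std}(i) gives
\begin{equation}\label{local}
\Bigl\|\max_k|\Phi_k^u-x|\Bigr\|_4\le C\sqrt\tau\,(1+|x|),\qquad\text{hence}\qquad\|\Phi_k^u-r\|_4\le C\gamma ,
\end{equation}
and likewise for $v$. Applied to $\Phi^u-\Phi^v$ with $f_k=C(|u_k|+|v_k|)(1+|\Phi_k^v|)$, the same lemma gives
\begin{equation}\label{sync}
\Bigl\|\max_k|\Phi^u_k-\Phi_k^v|\Bigr\|_2\le C\sqrt h\,U(1+|x|).
\end{equation}
Since $Og$ and $g$ have the same law and $\Gamma_t=0$,
\[
\E R_t=h\sum_{k\in J}\E\bigl(\bar a_k(\Phi_k^u)-\bar a_k(\Phi_k^v)\bigr).
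\]
Thus \eqref{sync} implies \eqref{b3}. Next, the $k$-th increment of $\Psi(u,g)-\Psi(v,g)$ equals
\begin{multline*}
h\bigl(\bar a_k(\Phi_k^u)-\bar a_k(\Phi_k^v)\bigr)+\sqrt h\,\bigl(B_k(\Phi^u_k)-B_k(\Phi_k^v)\bigr)\Lambda(u_k)g_k\\
+\sqrt h\,\bigl(B_k(\Phi^v_k)-B_k(r)\bigr)\bigl(\Lambda(u_k)-\Lambda(v_k)\bigr)g_k .
\end{multline*}
Lemma \ref{lem:std}(i) with $f_k=C|\Phi^u_k-\Phi^v_k|+C(|u_k|+|v_k|)|\Phi_k^v-r|$, together with \eqref{local} and \eqref{sync}, yields
\begin{equation}\label{Psi1}
\Bigl\|\max_k|\Psi_k(u,g)-\Psi_k(v,g)|\Bigr\|_2\le C\sqrt h\,U\gamma .
\end{equation}

\emph{Step 4: rotating the noise.} We claim that for every antisymmetric $A$
\begin{equation}\label{Psi2}
\Bigl\|\max_k|\Psi_k(u,e^Ag)-\Psi_k(u,g)|\Bigr\|_2\le C\sqrt h\,\gamma\sum_{i\in J}|A_{(i)}| .
\end{equation}
It is enough to prove this for continuously differentiable $\bar a_k,B_k$, using only their Lipschitz and growth bounds. The general case then follows by mollification and Fatou's lemma, with $A$ kept fixed.

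Fix $i\in J$. For $k>i$ let $V_k=\partial\Phi^u_k/\partial g_i\in\R^{d\times M}$. Then $V_{i+1}=\sqrt h\,B_i(\Phi^u_i)\Lambda(u_i)$. Differentiating the recursion for $\Phi$ column by column shows that $(V_k)_{k>i}$ satisfies the assumptions of Lemma \ref{lem:std}(i) with $f_k=0$. Therefore
\[
\Bigl\|\max_{k>i}|V_k-V_{i+1}|\Bigr\|_4\le C\sqrt{\tau h}\,(1+|x|).
\]
The derivative $\partial\Psi_k/\partial g_i$ vanishes for $k\le i$. For $k>i$ it equals
\[
V_k-V_{i+1}+\sqrt h\,\bigl(B_i(\Phi_i^u)-B_i(r)\bigr)\Lambda(u_i).
\]
By \eqref{local}, the function $\Theta_i(g)=\max_k|\partial\Psi_k/\partial g_i|$ satisfies $\|\Theta_i(g)\|_4\le C\sqrt h\,\gamma$. Now
\[
\max_k|\Psi_k(u,e^Ag)-\Psi_k(u,g)|\le\int_0^1\sum_{i\in J}\Theta_i(e^{\lambda A}g)\,|A_{(i)}e^{\lambda A}g|\rd\lambda .
\]
For each $\lambda$ the vector $e^{\lambda A}g$ is standard Gaussian, and $\|A_{(i)}g\|_4\le3^{1/4}|A_{(i)}|$. The Minkowski and H\"older inequalities give \eqref{Psi2}.

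Finally, \eqref{rows}, \eqref{Psi1} and \eqref{Psi2} imply \eqref{b2}.
\end{proof}

\subsection{The coupling}

\begin{proof}[Proof of Proposition \ref{prop:half}]
\emph{Step 1: construction.} Let $g_0,\dots,g_{n-1}$ be independent standard Gaussian vectors in $\R^M$, independent of $\sigma$. Let $\cF_k$ be generated by $(\sigma_j,g_j)_{j<k}$. Let $\cG_k$ be generated by $\cF_k$ and all the signs.

For $\ell=N,N-1,\dots,0$ we construct weights $u^\ell\in[-1,1]^n$, noise $g^\ell\in(\R^M)^n$ and the scheme $X^\ell_k=\Phi_k(x_0,u^\ell,g^\ell)$, $0\le k\le n$. We begin with $u^N=\sigma$ and $g^N=g$.

To a block $J$ of level $\ell\ge1$ we attach the reference point $r_J=X^\ell_{s'}$, where $s'$ is the left endpoint of the \emph{parent} of $J$. Let $\cS_J$ be the partition of Lemma \ref{lem:part} for $(Q_k(r_J))_{k\in J}$, which is available by \eqref{cond}. Call a vector $w$ \emph{$J$-matched} if
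\[
\sum_{k\in S}(w_k-\sigma_k)D_k(r_J)=0\qquad\text{for all }S\in\cS_J .
\]
The vector $\sigma$ is matched for every block.

Suppose that level $\ell+1$ has been constructed. We treat the blocks $I$ of level $\ell$ from left to right. Let $u^\ell_I$ be the vector of least norm in $[-1,1]^I$ that is $J$-matched for both children $J$ of $I$ and, if $\ell\ge1$, is also $I$-matched. The reference points involved are already known.

For each child $J$ of $I$, both $u^\ell$ and $u^{\ell+1}$ are $J$-matched. So \eqref{match} holds with $r=r_J$, $u=u_J^\ell$ and $v=u_J^{\ell+1}$. Let $O_J$ be the map from Lemma \ref{lem:block} and put
\[
g^\ell_J=O_J\,g^{\ell+1}_J .
\]
This determines $X^\ell$ up to the right endpoint of $I$.

For every block $I$ of level $\ell$ with endpoints $s,t$ we claim:
\begin{itemize}
\item[(P1)] $u^\ell_I$ is measurable with respect to $\cF_s$ and $\sigma_I$, while $g_I^\ell$ and $X^\ell_k$, $k\le t$, are $\cF_t$-measurable;
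\item[(P2)] $g^\ell_I$ is standard Gaussian and independent of $\cG_s$.
\end{itemize}
Both are clear for $\ell=N$, and we argue by induction in the order of the construction. The reference points that define $u_I^\ell$ are $\cF_s$-measurable, which gives the first part of (P1). Let $J$ be a child of $I$ with endpoints $s_J,t_J$. The map $O_J$ is a function of $r_J$, $u^\ell_J$ and $u_J^{\ell+1}$. It is therefore both $\cF_t$-measurable and $\cG_{s_J}$-measurable. This gives the rest of (P1). By (P2) at level $\ell+1$, it also shows that $g_J^\ell$ is standard Gaussian, independent of $\cG_{s_J}$ and $\cG_{t_J}$-measurable. Applying this to the two children in turn proves (P2).

For $k\in I$ let $\cH_k$ be generated by $\cG_s$ and $(g_j^\ell)_{s\le j<k}$, and let $\cH_n=\cG_n$. By (P1) and (P2) this is a filtration in which $X^\ell$ is an Euler recursion with adapted coefficients. Hence \eqref{moments} holds for every $X^\ell$.

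\emph{Step 2: size of the weights.} For $\ell<N$ the vector $u^\ell_I$ is subject to at most $p=3(N+1)d^2$ scalar constraints. Their coefficients are $\cF_s$-measurable, and $\sigma_I$ is independent of $\cF_s$. Lemma \ref{lem:weights}, applied conditionally, gives $\E\exp(|u_I^\ell|^2/4)\le(5n)^{p+1}$. For $\ell=N$ this bound is trivial. Let $U_*$ be the maximum of $|u^\ell_I|$ over all levels $\ell$ and all blocks $I$ of level $\ell$. There are fewer than $2n$ blocks, so $\E\exp(U_*^2/4)\le2n(5n)^{p+1}$. Consequently
\begin{equation}\label{Ustar}
\|U_*\|_8\le CdN .
\end{equation}

\emph{Step 3: neighbouring levels.} Put $\vartheta=d^{3/2}N^2\sqrt h$. We show that for $0\le\ell<N$
\begin{equation}\label{level}
\Bigl\|\max_k|X_k^\ell-X_k^{\ell+1}|\Bigr\|_2\le C\vartheta .
\end{equation}
Let $J_0,J_1,\dots$ be the blocks of level $\ell+1$, of length $\tau$. Let $J=J_j$ have endpoints $s,t$, and put $\Delta_j=X^\ell_s-X_s^{\ell+1}$. Conditionally on $\cG_s$, apply Lemma \ref{lem:block} with $x=X_s^{\ell+1}$, $r=r_J$ and the noise $g_J^{\ell+1}$. For $s\le k\le t$ we obtain
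\begin{equation}\label{decomp}
X^\ell_k-X_k^{\ell+1}=\Delta_j+T_{j,k}+\Gamma_{j,k}+R_{j,k},
\end{equation}
where
\[
T_{j,k}=\Phi_k(X^\ell_s,u^\ell_J,g_J^\ell)-\Phi_k(X_s^{\ell+1},u_J^\ell,g_J^\ell)-\Delta_j .
\]
Lemma \ref{lem:std}(i) and the Lipschitz property of $\bar a_k$ give
\begin{equation}\label{T}
\E\bigl(\max_k|T_{j,k}|^2\,\big|\,\cG_s\bigr)\le C\tau|\Delta_j|^2,\qquad|\E(T_{j,t}\,|\,\cG_s)|\le C\tau|\Delta_j| .
\end{equation}
The point $r_J$ is a value of $X^{\ell+1}$ at most one block earlier than $x$. Hence $\|\gamma\|_4\le C\sqrt\tau$ by \eqref{moments}. Also $U\le2U_*$ and $K\le CdN$. Thus \eqref{b2}, \eqref{b3}, \eqref{Ustar} and H\"older's inequality give
\begin{equation}\label{R}
\E\max_k|R_{j,k}|^2\le C\tau\vartheta^2,\qquad\|\E(R_{j,t}\,|\,\cG_s)\|_2\le C\tau\vartheta .
\end{equation}

Since $\Gamma_{j,t}=0$, we have $\Delta_{j+1}=\Delta_j+T_{j,t}+R_{j,t}$. Split each increment into its conditional mean and a martingale difference. There are $1/\tau$ blocks, so Doob's inequality, \eqref{T} and \eqref{R} yield
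\[
\E\max_{i\le j}|\Delta_i|^2\le C\tau\sum_{i<j}\E|\Delta_i|^2+C\vartheta^2 .
\]
By Gronwall's lemma, $\E\max_j|\Delta_j|^2\le C\vartheta^2$.

Bounding a maximum over $j$ by a sum, we now get from \eqref{T} and \eqref{R} that $\E\max_{j,k}(|T_{j,k}|^2+|R_{j,k}|^2)\le C\vartheta^2$. By \eqref{b1} and Lemma \ref{lem:std}(ii),
\[
\Bigl\|\max_{j,k}|\Gamma_{j,k}|\Bigr\|_2\le C\sqrt{NhK}\,\|U_*\|_8\Bigl\|1+\max_k|X_k^{\ell+1}|\Bigr\|_8\le C\vartheta .
\]
With \eqref{decomp} this proves \eqref{level}.

\emph{Step 4: the two ends.} Split vectors in $\R^M$ into parts of sizes $m$, $m$ and $d$. Let $\xi_k$ be the first part of $g_k$ if $\sigma_k=1$, and the second part otherwise. Let $\zeta_{2k},\zeta_{2k+1}$ be the first two parts of $g^0_k$. Given $\sigma$, the vector $\xi$ is standard Gaussian. By (P2) with $\ell=0$, so is $\zeta$.

We have $a_{i(k)}=\bar a_k+\sigma_k(a_{2k}-a_{2k+1})/2$. The sequence
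\[
E_k=\frac h2\sum_{j<k}\sigma_j\,(a_{2j}-a_{2j+1})(\widehat X_j)
\]
is an $(\cF_k)$-martingale, and $\|\max_k|E_k|\|_2\le C\sqrt h$. The first two parts of $B_k\Lambda(\sigma_k)g_k$ add up to $b_{i(k)}\xi_k$. We may therefore apply Lemma \ref{lem:std}(i) to $\widehat X-X^N-E$ in the filtration $(\cG_k)$, with $f_k=C|E_k|+\sqrt h\,(1+|X_k^N|)$. This gives $\|\max_k|\widehat X_k-X_k^N|\|_2\le C\sqrt h$.

At the other end, $u^0$ is $\cG_0$-measurable. By \eqref{sync} and \eqref{Ustar}, replacing $u^0$ by $0$ changes $X^0$ by at most $CdN\sqrt h$. By Lemma \ref{lem:std}(i), deleting the last block of $B_k$ changes it by a further $C\sqrt h$. The resulting scheme is $Y$ with its spatial argument frozen at the even indices. Hence $\|\max_k|X_k^0-Y_{2k}|\|_2\le CdN\sqrt h$.

Summing \eqref{level} over the $N$ levels gives $\|\max_k|\widehat X_k-Y_{2k}|\|_2\le CN\vartheta$. Linear interpolation adds at most $\max_i|Y_{i+1}-Y_i|$. Its $L^2$ norm is at most $C\sqrt{Nh}$, by Lemma \ref{lem:std}(ii) and \eqref{moments}. This proves the error bound.

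For the cost, each of the schemes $X^0,\dots,X^N,\widehat X,Y$ uses $O(n)$ evaluations. At each level, the matrices $B_k(r_J)$, $k\in J$, require $O(n)$ more. The partitions, weights and rotations are functions of these values and of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first inequality is the convexity of $\cW_2^2$. Put $e_n=\|\cW_2(\mu_n^\omega,\mu)\|_2$. Let $\omega'$ be the nodes of the scheme with $2n$ steps, and let $\sigma$ be independent of $\omega'$. Then $\omega_k=\omega'_{i(k)}$ defines nodes with the law required for $n$ steps.

Conditionally on $\omega'$, apply Proposition \ref{prop:half} to $a_i=a(\omega_i',\cdot)$ and $b_i=b(\omega'_i,\cdot)$. Given $(\omega',\sigma)$, the pair $(\widehat X,Y)$ is a coupling of $\mu_n^\omega$ and $\mu_{2n}^{\omega'}$. Therefore
\[
e_n\le e_{2n}+Cd^{3/2}N^32^{-N/2}.
\]
Iterating and using Proposition \ref{prop:cons}, we obtain
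\[
e_n\le Cd^{3/2}\sum_{j\ge N}j^32^{-j/2}\le Cd^{3/2}N^32^{-N/2}.\qedhere
\]
\end{proof}

\section{Lower error bounds and complexity}\label{sec:lower}

We use the randomized setting of information-based complexity \cite{TWW}. An algorithm of cost $n$ chooses at most $n$ points $(t,z,x)$ one after another and receives $a(t,z,x)$ and $b(t,z,x)$ for each of them. Each point, and the output, is a measurable function of a random seed and of the earlier answers. The algorithm knows $d,m,L,\nu$ and $x_0$. We consider two problems.
\begin{itemize}
\item \emph{Sampling.} The output is a path $\widetilde X$. The error is the supremum of $\cW_2(\mathrm{Law}(\widetilde X),\mu)$ over $\cC(L)$.
\item \emph{Integration.} The algorithm may also evaluate a functional $F$ that is $1$-Lipschitz for $|\cdot|_\infty$. The output is a number $\widetilde F$. The error is the supremum of $\|\widetilde F-\E F(X)\|_2$ over $\cC(L)$ and all such $F$.
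\end{itemize}
Let $\comp^{\rm s}(\varepsilon)$ and $\comp^{\rm i}(\varepsilon)$ be the least costs for which error $\varepsilon$ is attainable in these two problems.

Theorem \ref{thm:main} gives an upper bound for sampling. For integration we insert the coupling of Proposition \ref{prop:half} into the multilevel method of \cite{Hein01,Giles}.

\begin{theorem}\label{thm:mlmc}
For every $N\ge1$ there is an integration algorithm with cost at most $CN^22^N$ and error at most $Cd^{3/2}N^{7/2}2^{-N/2}$.
\end{theorem}

\begin{proof}
For $1\le j<N$ draw the nodes for $2^{j+1}$ steps, and generate the pair $(\widehat X,Y)$ of Proposition \ref{prop:half} with $n=2^j$. As in the proof of Theorem \ref{thm:main}, its components have the laws of $X^{RE}_{2^j}$ and $X^{RE}_{2^{j+1}}$. The difference $F(Y)-F(\widehat X)$ costs at most $Cj2^j$ and has variance at most $Cd^3j^62^{-j}$.

Average $2^{N-j}$ independent copies of this difference, and sum over $j$. Add the average of $2^N$ independent copies of $F(X^{RE}_2)$, which has bounded variance by \eqref{moments}. Take all averages independent. The resulting estimator has mean $\E F(X_{2^N}^{RE})$, variance at most $Cd^3N^72^{-N}$ and cost at most $CN^22^N$. Theorem \ref{thm:main} bounds its bias.
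\end{proof}

In the lower bounds we take $a=0$ and $x_0=0$. The coefficient $b$ depends on $t$ only, and only its first column is nonzero. We write $e_1,\dots,e_d$ for the standard basis of $\R^d$. The first proof follows Assouad's method \cite[Section 2.7]{Tsy}.

\begin{lemma}\label{lem:lows}
(Lower error bound for sampling) Every sampling algorithm of cost $n\ge1$ has error at least $\frac18\sqrt{d/(8n+d)}$.
\end{lemma}

\begin{proof}
Let $q=\lceil8n/d\rceil$. Divide $[0,1]$ into $d$ groups of $q$ cells, each cell of length $\lambda=1/(dq)$. For $v\in\{0,\dots,q\}^d$ let the first column of $b_v(t)$ be $e_j$ on the $v_j$-th cell of group $j$, and zero elsewhere. If $v_j=0$, no cell of group $j$ is active. The coordinate $X_j(1)$ is zero if $v_j=0$, and has law $N(0,\lambda)$ otherwise.

Let $\varphi(y)=\min\{|y|/\sqrt\lambda,1\}$. The function
\[
f_v(x)=\sqrt{\lambda/d}\,\Bigl(\sum_{j:\,v_j\ne0}\varphi(x_j)-\sum_{j:\,v_j=0}\varphi(x_j)\Bigr)
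\]
is $1$-Lipschitz on $\R^d$. Choose the $v_j$ independently, equal to $0$ with probability $1/2$ and otherwise uniform on $\{1,\dots,q\}$. A standard normal $G$ satisfies $\E\min\{|G|,1\}\ge1/2$. Hence $\E f_v(X(1))\ge\sqrt{\lambda d}/4$.

Let $n_j$ be the number of evaluations that the algorithm makes in group $j$. Fix the seed and all $v_i$ with $i\ne j$. Changing $v_j$ from $0$ to a uniform nonzero value alters the run with probability at most $n_j/q$, where $n_j$ refers to the run with $v_j=0$. Since $0\le\varphi\le1$ and $\sum_j\E(n_j\,|\,v_j=0)\le2n$,
\[
\E f_v(\widetilde X(1))\le\frac12\sqrt{\frac\lambda d}\,\sum_j\frac{\E(n_j\,|\,v_j=0)}q\le\sqrt{\frac\lambda d}\,\frac nq\le\frac{\sqrt{\lambda d}}8 .
\]
So for some $v$ the error is at least $\sqrt{\lambda d}/8=1/(8\sqrt q)$, and $q\le(8n+d)/d$.
\end{proof}

\begin{lemma}\label{lem:lowi}
(Lower error bound for integration) Every integration algorithm of cost $n\ge1$ has error at least $1/(4\sqrt{\pi n})$.
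\end{lemma}

\begin{proof}
Take $F(x)=|x_1(1)|$. Compare $b=0$ with the coefficient whose first column is $e_1$ on one of $2n$ equal cells, chosen uniformly, and zero elsewhere. The values of $\E F(X)$ are $0$ and $1/\sqrt{\pi n}$. The two runs coincide with probability at least $1/2$. The two mean absolute errors therefore add up to at least $1/(2\sqrt{\pi n})$.
\end{proof}

\subsection{Complexity bounds}

\begin{theorem}\label{thm:comp}
For all $d,m\ge1$, all $(Z,\nu)$ and $0<\varepsilon\le1/16$,
\begin{align*}
c\,d\,\varepsilon^{-2}&\le\comp^{\rm s}(\varepsilon)\le C\,d^3\varepsilon^{-2}\ln^6(d/\varepsilon),\\
c\,\varepsilon^{-2}&\le\comp^{\rm i}(\varepsilon)\le C\,d^3\varepsilon^{-2}\ln^9(d/\varepsilon).
\end{align*}
\end{theorem}

\begin{proof}
The lower bounds follow from Lemmas \ref{lem:lows} and \ref{lem:lowi}. For sampling use Theorem \ref{thm:main}, with $2^N$ comparable to a large multiple of $d^3\varepsilon^{-2}\ln^6(d/\varepsilon)$. For integration use Theorem \ref{thm:mlmc}, with $2^N$ comparable to a large multiple of $d^3\varepsilon^{-2}\ln^7(d/\varepsilon)$. In both cases $N\le C\ln(d/\varepsilon)$.
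\end{proof}

\begin{remark}
No analogue holds for strong approximation, even if the algorithm knows the whole path of $W$. Let $d=m=1$, let $Z$ be a point, and let $b(t)$ take independent random values $\pm1$ on $q$ equal cells. After $n$ evaluations the unseen values are still independent and symmetric. So the average mean square error for $X(1)$ is at least $1-n\,\E\max_j|\Delta_jW|^2$, where $\Delta_jW$ are the increments over the cells. This tends to $1$ as $q\to\infty$.
\end{remark}

\begin{remark}
Randomization cannot be avoided in Theorem \ref{thm:mlmc}. A deterministic algorithm cannot distinguish $b=0$ from a coefficient that equals $1$ except at finitely many times. Its error is therefore bounded below, whatever its cost.
\end{remark}

\section{Countably many Wiener processes and implementation issues}\label{sec:ex}

\subsection{One Wiener process per step}
Consider the equation
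\begin{equation}\label{countable}
\mathrm{d}X(t)=a(t,X(t))\rd t+\sum_{j=1}^\infty b^{(j)}(t,X(t))\rd W_j(t),\qquad X(0)=x_0,
\end{equation}
with independent scalar Wiener processes $W_j$. Assume that the coefficients are Borel measurable, and that $a$ and $x_0$ satisfy (A2), (A3). Assume also that $b^{(j)}$ satisfies (A2), (A3) with a known constant $\lambda_j>0$, where $\sum_j\lambda_j^2\le L^2$.

\begin{corollary}\label{cor}
The upper bounds of Theorems \ref{thm:main}, \ref{thm:mlmc} and \ref{thm:comp} hold for \eqref{countable}, with each evaluation of a single column $b^{(j)}$ counted as one unit of cost. The constants do not depend on the rate of decay of $(\lambda_j)$.
\end{corollary}

\begin{proof}
Take $Z=\mathbb N$, $m=1$, $\nu(\{j\})=\lambda_j^2/\sum_i\lambda_i^2$ and $b(t,j,x)=\nu(\{j\})^{-1/2}b^{(j)}(t,x)$. Then \eqref{sde} coincides with \eqref{countable}, and $(a,b,x_0)\in\cC(L)$.
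\end{proof}

For comparison, let $\lambda_j$ be of order $j^{-\alpha}$ with $\alpha>1/2$, and let $b$ be $1/2$-H\"older in time. The truncated scheme of \cite{PSS} then reaches strong error $\varepsilon$ at cost of order $\varepsilon^{-4\alpha/(2\alpha-1)}$. For approximation in law, Corollary \ref{cor} gives the exponent $2$ for every $\alpha>1/2$, with no regularity in time. On the other hand, \cite{PSS,Sob} allow jumps and do not require known bounds for the individual columns.

\subsection{Implementation}
The scheme \eqref{scheme} takes $O(dm)$ arithmetic operations per step, apart from generating the node and evaluating the coefficients. The weights and rotations enter only its analysis.

The algorithm of Theorem \ref{thm:mlmc} does compute them. For each block it forms a partition, solves a strictly convex quadratic program with $O(d^2\log n)$ equality constraints, and computes polar decompositions. Our cost bound for this algorithm counts evaluations only. We have not estimated its arithmetic cost, and we report no numerical experiments.

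\section{Conclusions}\label{sec:concl}

Regularity in time of the diffusion coefficient is needed for strong approximation but not for approximation in law. Under It\^o's conditions and in each fixed dimension, sampling and integration both have complexity $\varepsilon^{-2}$ up to logarithmic factors. The Euler scheme with random nodes attains this order for sampling.

Three questions remain open. We do not know the exact powers of the logarithm. The dependence of the sampling complexity on the dimension is determined only to lie between $d$ and $d^3$, up to logarithms. Finally, it would be useful to have a multilevel coupling whose arithmetic cost is nearly linear in the number of steps.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:std}]
(i) Let $y_j=\|\max_{s\le k\le j}|V_k-V_s|\|_p$. Burkholder's inequality holds in Euclidean spaces with a constant independent of the dimension. Moreover $\|\beta_kg_k\|_p\le C\|\beta_k\|_p$. With the Minkowski and Cauchy--Schwarz inequalities this gives
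\[
y_j^2\le C'h\sum_{k=s}^{j-1}\bigl(y_k^2+\|V_s\|_p^2+\|f_k\|_p^2\bigr),
\]
where $C'$ depends only on $C_0$. The discrete Gronwall lemma finishes the proof.

(ii) We may take $v_i$ to be $\cH_i$-measurable, and we use the convention $0/0=0$. Diagonalizing the conditional covariance shows that $\E\exp(|\Gamma_i|^2/(4v_i^2))\le\sqrt2$. A union bound gives $\|\max_i|\Gamma_i|/v_i\|_4\le C\sqrt{\ln(2q)}$. Now apply H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cons}]
Fix a power of two $q\le n$, and let $I_i=[i/q,(i+1)/q)$. Define
\begin{align*}
\alpha_i(x)&=\int_{I_i}\!\int_Za(t,z,x)\,\nu(\mathrm{d}z)\rd t,&\widehat\alpha_i(x)&=h\sum_{kh\in I_i}a(\omega_k,x),\\
\Sigma_i(x)&=\int_{I_i}\!\int_Z(bb^T)(t,z,x)\,\nu(\mathrm{d}z)\rd t,&\widehat\Sigma_i(x)&=h\sum_{kh\in I_i}(bb^T)(\omega_k,x).
\end{align*}
Take independent standard Gaussian vectors $\eta_i$ in $\R^d$, independent of $\omega$. Let $\Xi_0=x_0$ and
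\[
\Xi_{i+1}=\Xi_i+\alpha_i(\Xi_i)+\Sigma_i(\Xi_i)^{1/2}\eta_i .
\]
Define $\widehat\Xi$ in the same way from $\widehat\alpha_i$, $\widehat\Sigma_i$ and the same $\eta_i$.

The chain $\Xi$ has the law of the values at the points $i/q$ of \eqref{sde} with the spatial argument frozen at these points. Given $\omega$, the chain $\widehat\Xi$ is related to \eqref{scheme} in the same way. Freezing causes an error $Cq^{-1/2}$. By the fourth moment bound in \eqref{moments}, the largest oscillation over the intervals $I_i$ has $L^2$ norm at most $Cq^{-1/4}$. Hence
\[
\|\cW_2(\mu_n^\omega,\mu)\|_2\le Cq^{-1/4}+\Bigl\|\max_i|\widehat\Xi_i-\Xi_i|\Bigr\|_2 .
\]
For fixed $x$, the quantities $\widehat\alpha_i(x)$ and $\widehat\Sigma_i(x)$ are unbiased estimators of $\alpha_i(x)$ and $\Sigma_i(x)$, with variance at most $Ch(1+|x|)^4$. The nodes in $I_i$ are independent of $\widehat\Xi_i$. The maps $\alpha_i$, $\Sigma_i$ and the matrix square root are continuous. By induction on $i$, we get $\widehat\Xi_i\to\Xi_i$ in probability as $n\to\infty$. Fourth moments are bounded, so the convergence holds in $L^2$. Let $n\to\infty$ and then $q\to\infty$.
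\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:part}]
We adapt the outlier removal of \cite{DV}. Let $q=\#J$ and start with $S=J$. As long as some $k\in S$ has $\tr(\Sigma_S^{-1}Q_k)>K/q$, remove the smallest such $k$ from $S$. We claim that at most $q/2$ indices are removed.

If $q\le2$, nothing is removed, because the trace is at most $d\le K/2$. Let $q\ge3$. The eigenvalues of $\Sigma_S^{-1}Q_k$ lie in $[0,1]$, so a removal multiplies $\det\Sigma_S$ by at most $\exp(-\tr(\Sigma_S^{-1}Q_k))<e^{-K/q}$. After $\lfloor q/2\rfloor+1$ removals at least $q/4$ indices would remain, and we would have
\[
(q\lambda/4)^d\le\det\Sigma_S<(q\kappa\lambda)^de^{-K/2}=(q\lambda/4)^d .
\]
This contradiction proves the claim.

The final set $S$ satisfies the required bound, since $K/q\le K/\#S$. Repeat the procedure on the removed indices. Their number is at least halved in each round.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
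The feasible set is convex and contains $\sigma$. Hence $\langle u,\sigma-u\rangle\ge0$, that is, $|u|^2\le\langle u,\sigma\rangle$.

The constraints are affine, so a Lagrange multiplier exists. Thus there is $y\in\R^p$ such that each $u_j$ is the projection of $\langle y,\psi_j\rangle$ onto $[-1,1]$. Define a pattern $\chi\in\{-1,0,1\}^q$ by $\chi_j=u_j$ if $|\langle y,\psi_j\rangle|\ge1$, and $\chi_j=0$ otherwise. It is determined by which of the $2q$ points $\pm\psi_j$ lie in the set $\{w:\langle y,w\rangle\ge1\}$. Half-spaces in $\R^p$ have Vapnik--Chervonenkis dimension $p+1$. By Sauer's lemma \cite[Section 2.6]{VW}, at most $(2q+1)^{p+1}$ patterns occur.

The vector $u$ lies in the linear space spanned by $\chi$ and the vectors $(\mathbf 1_{\{\chi_j=0\}}\langle y',\psi_j\rangle)_j$, $y'\in\R^p$. This space depends only on $\chi$ and has dimension at most $p+1$. Let $P_\chi$ be the orthogonal projection onto it. Then $|u|^2\le\langle u,P_\chi\sigma\rangle$, so $|u|\le|P_\chi\sigma|$.

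For a fixed $\chi$ and an independent standard Gaussian vector $G$,
\[
\E e^{|P_\chi\sigma|^2/4}=\E e^{\langle P_\chi G,\sigma\rangle/\sqrt2}\le\E e^{|P_\chi G|^2/4}\le2^{(p+1)/2}.
\]
Sum over the patterns and use $\sqrt2\,(2q+1)\le5q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rot}]
After multiplying all three matrices by $\Sigma^{-1/2}$ on the left, we may assume that $F_0$ has orthonormal rows. Take polar decompositions $F_i=HV_i^T$, $i=1,2$. Here $V_i\in\R^{q\times d}$ has orthonormal columns, and $H=(F_1F_1^T)^{1/2}$ is common to both. A polar factor is a nearest matrix with orthonormal rows in the Frobenius norm. Hence $|F_i-V_i^T|\le|F_i-F_0|$, and
\[
\delta:=|V_1-V_2|\le2\bigl(|F_1-F_0|+|F_2-F_0|\bigr).
\]
It suffices to find an antisymmetric $A$ with $e^AV_2=V_1$ and $|A|\le4\pi\delta$.

Let $P_i=V_iV_i^T$ and $T=V_1V_2^T+(I-P_1)(I-P_2)$. Then
\[
T-I=(V_1-V_2)V_2^T-P_1(I-P_2),\qquad|P_1(I-P_2)|=|(I-P_2)(V_1-V_2)|\le\delta ,
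\]
so $|T-I|\le2\delta$. We have $TV_2=V_1$, and $T$ maps the kernel of $P_2$ into the kernel of $P_1$. Therefore $T$ has an orthogonal polar factor $O$ with $OV_2=V_1$. By the nearest matrix property, $|O-T|\le|I-T|$, and hence $|O-I|\le4\delta$.

If $\det O=-1$, then $-1$ is an eigenvalue of $O$, so $|O-I|\ge2$. In this case multiply $O$ on the right by the reflection along a unit vector in the kernel of $P_2$, which exists because $q>d$. This preserves $OV_2=V_1$ and changes $O$ by $2$ in norm.

In either case we have an orthogonal $O$ with $\det O=1$, $OV_2=V_1$ and $|O-I|\le8\delta$. Write $O=e^A$ with rotation angles in $[-\pi,\pi]$. Then $|A|\le\frac\pi2|O-I|\le4\pi\delta$.
\end{proof}

\end{document}
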